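# The Auslander condition over arbitrary, coherent and one-sided Noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that, over a left and right Noetherian ring, seven forms of the Auslander condition and their seven opposite versions are equivalent. We determine how much of the Noetherian hypothesis is needed. Six of the seven conditions are equivalent over every ring. All fourteen are equivalent over left and right coherent rings. Thirteen are equivalent over one-sided Noetherian rings, and an example shows that the fourteenth is strictly weaker. All of this holds degree by degree. Along the way we prove that a ring is left Noetherian if and only if character duality takes injective envelopes of left modules to flat covers.

## 1. Introduction

Rings have an identity, and modules are left modules unless stated otherwise. We write fd and id for flat and injective dimension. We write $E^i(M)$ and $F_i(M)$ for the terms of the minimal injective coresolution and the minimal flat resolution of $M$. A module $N$ is *cotorsion* if $\operatorname{Ext}^1(F,N)=0$ for all flat $F$. The letters $i,s,p,q$ denote non-negative integers.

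For a ring $R$ and $0\le n\le\infty$, consider the following conditions on left $R$-modules.

- $(1)_n$: $\operatorname{fd}E^i({}_RR)\le i$ for all $i\le n$.
- $(2)_n$: $\operatorname{fd}E^i(F)\le i$ for all flat $F$ and all $i\le n$.
- $(3)_n$: if $\operatorname{fd}M\le s$ and $s+i\le n$, then $\operatorname{fd}E^i(M)\le s+i$.
- $(4)_n$: if $\operatorname{fd}M\le s\le n$, then $\operatorname{fd}E^0(M)\le s$.
- $(5)_n$: $\operatorname{id}F_i(I)\le i$ for all injective $I$ and all $i\le n$.
- $(6)_n$: if $\operatorname{id}N\le s$ and $s+i\le n$, then $\operatorname{id}F_i(N)\le s+i$.
- $(7)_n$: if $\operatorname{id}N\le s\le n$, then $\operatorname{id}F_0(N)\le s$.

A superscript "op" denotes the same condition for right modules. We omit the subscript when $n=\infty$. Condition (1) is the *Auslander condition*.

### Previous results

Auslander proved $(1)_n\Leftrightarrow(1)_n^{\rm op}$ for left and right Noetherian rings [FGR, Theorem 3.7]. Miyachi proved $(1)\Leftrightarrow(4)$ for left Noetherian, right coherent projective algebras over a commutative ring [Mi, Theorem 4.1]. The result we improve is the following.

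**Theorem** (Huang [H1, Theorems 1.2 and 4.9]). *If $R$ is left and right Noetherian, the fourteen conditions $(1)$–$(7)$ and $(1)^{\rm op}$–$(7)^{\rm op}$ are equivalent. If $R$ is only left Noetherian, then*
$$(1)\Leftrightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)\ \Rightarrow\ (5)^{\rm op}\Leftrightarrow(6)^{\rm op}\Leftrightarrow(7)^{\rm op}.$$

Huang also proves $(2)\Leftrightarrow(3)\Leftrightarrow(4)$ and $(5)\Leftrightarrow(6)\Leftrightarrow(7)$ over any ring. His passage between these two groups uses both Noetherian hypotheses and Auslander's theorem. Further characterizations and consequences of (1) over left Noetherian rings appear in [WLWH] and [H2].

In degree zero, Morita proved $(1)_0\Rightarrow(1)_0^{\rm op}$ for left Noetherian rings [Mo, Theorem 1]. His argument gives $(1)_0\Leftrightarrow(1)_0^{\rm op}$ for left and right coherent rings; see [Ho].

Put $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Enochs and Huang showed that, over a left coherent ring, $(-)^+$ takes injective envelopes to flat *precovers* [EH, Theorem 3.5]. That the dual of an envelope is a flat *cover* was proved by Puuska for commutative Noetherian rings (see [Z, §1]). Zhang [Z, Theorem 6.1] extended this to module-finite algebras over such rings. Both proofs use localization at central primes.

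### New results

We add one more condition.

- $(8)_n$: if $p+q\le n$, $\operatorname{fd}M\le p$, and $N$ is cotorsion with $\operatorname{id}N\le q$, then every map $M\to N$ factors through a cotorsion module $W$ with $\operatorname{fd}W\le p$ and $\operatorname{id}W\le q$.

**Theorem A.** *For every ring and every $0\le n\le\infty$, the conditions $(2)_n,\dots,(8)_n$ are equivalent.*

So at most four of the conditions and their opposites are distinct. The next theorem compares these four.

**Theorem B.** *Let $0\le n\le\infty$.*

*(a) If $R$ is left coherent, then*
$$(2)_n\ \Rightarrow\ (1)_n\ \Rightarrow\ (2)_n^{\rm op}\ \Rightarrow\ (1)_n^{\rm op}.$$

*(b) If $R$ is left and right coherent, then $(1)_n$–$(8)_n$ and $(1)_n^{\rm op}$–$(8)_n^{\rm op}$ are all equivalent.*

*(c) If $R$ is left Noetherian, then $(1)_n$–$(8)_n$ and $(2)_n^{\rm op}$–$(8)_n^{\rm op}$ are all equivalent, and they imply $(1)_n^{\rm op}$.*

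*(d) None of the three implications in (a) can be reversed for left coherent rings. The last cannot be reversed even for left Noetherian rings.*

Part (c) rests on the following extension of the theorems of Puuska and Zhang. No finiteness of $R$ over the base ring is assumed.

**Theorem C.** *Let $R$ be a left Noetherian algebra over a commutative ring $C$. Let $U$ be an injective $C$-module, and put $(-)^\vee=\operatorname{Hom}_C(-,U)$.*

*(a) If $f\colon M\to E$ is an injective envelope of left $R$-modules, then $f^\vee$ is a flat cover. The converse holds if $U$ is a cogenerator.*

*(b) For all $M$ and $i$ we have $F_i(M^\vee)\cong E^i(M)^\vee$. In particular, $\operatorname{id}F_i(M^+)=\operatorname{fd}E^i(M)$.*

*Conversely, a ring is left Noetherian if $f^+$ is a flat cover for every injective envelope $f$ of left modules.*

Our proofs do not use Auslander's symmetry theorem, which is recovered as a special case of Theorem B(b). We neither use nor address the results of [H1, §5] on Artin algebras.

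## 2. Standard facts

We give the zero module dimension $0$. We use the following facts; see [X] for covers and cotorsion modules.

**Flat covers.** Every module has a flat cover [BEE]. It is surjective and has cotorsion kernel. Conversely, a surjection from a flat module with cotorsion kernel is a flat precover. If $G\to N$ is a flat precover, then $G=G'\oplus H$, where $G'\to N$ is a flat cover and $H$ maps to zero.

**Cotorsion modules.** The class of cotorsion modules contains the injective modules. It is closed under products, extensions and cokernels of monomorphisms. In particular, $F_0(N)$ is cotorsion if $N$ is.

**Minimal resolutions.** Put $K_0(N)=N$ and $K_{i+1}(N)=\ker(F_i(N)\to K_i(N))$. Call a flat resolution $G_\bullet\to N$ *special* if the kernels of $G_0\to N$ and of all maps $G_{i+1}\to G_i$ are cotorsion.

If $N$ is a direct summand of a module with a special flat resolution $G_\bullet$, then $F_i(N)$ is a direct summand of $G_i$. Indeed, the inclusion and the projection lift to chain maps, whose composite on $F_\bullet(N)$ is invertible by minimality. Likewise, $E^i(M)$ is a direct summand of the $i$th term of any injective coresolution of $M$.

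**Dimensions.** We have $\operatorname{fd}M=\operatorname{id}M^+$. For an exact sequence $0\to X\to Y\to Z\to0$,
$$\operatorname{fd}X\le\max(\operatorname{fd}Y,\operatorname{fd}Z-1),\qquad \operatorname{fd}Z\le\max(\operatorname{fd}Y,\operatorname{fd}X+1),$$
$$\operatorname{id}X\le\max(\operatorname{id}Y,\operatorname{id}Z+1),\qquad \operatorname{id}Z\le\max(\operatorname{id}Y,\operatorname{id}X-1).$$
Either dimension of $Y$ is at most the maximum of the corresponding dimensions of $X$ and $Z$.

**Flatness and chain conditions.** Flat modules are direct limits of finitely generated free modules (Lazard). A ring is left coherent if and only if products of flat right modules are flat [C1, Theorem 2.1]. It is left Noetherian if and only if direct sums of injective left modules are injective (Bass–Papp).

## 3. Arbitrary rings: proof of Theorem A

### 3.1. The two groups of conditions

Let $(7')_n$ be condition $(7)_n$ restricted to cotorsion modules $N$. The next lemma is a truncated form of [H1, Lemma 4.3, Propositions 4.6 and 4.7]. We include a proof to keep track of degrees.

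**Lemma 3.1.** *Over any ring, $(2)_n\Leftrightarrow(3)_n\Leftrightarrow(4)_n$ and $(5)_n\Leftrightarrow(6)_n\Leftrightarrow(7)_n\Leftrightarrow(7')_n$.*

*Proof.* The implications $(3)_n\Rightarrow(4)_n$ and $(6)_n\Rightarrow(7)_n\Rightarrow(7')_n$ are trivial.

Assume $(4)_n$ and let $F$ be flat. By induction on $i\le n$, the $i$th cosyzygy of $F$ and its envelope $E^i(F)$ have flat dimension at most $i$. This is $(2)_n$.

Assume $(7')_n$ and let $I$ be injective. By induction on $i\le n$, the cotorsion module $K_i(I)$ and its cover $F_i(I)$ have injective dimension at most $i$. This is $(5)_n$.

$(2)_n\Rightarrow(3)_n$. We use induction on $s$, the case $s=0$ being $(2)_n$. For $s\ge1$, take an exact sequence $0\to M'\to F\to M\to0$ with $F$ flat, so that $\operatorname{fd}M'\le s-1$.

Lift $M'\to F$ to a chain map $E^\bullet(M')\to E^\bullet(F)$. Its cone has terms $E^i(F)\oplus E^{i+1}(M')$, and its only cohomology is $M$, in degree $0$. The injective term $E^0(M')$ in degree $-1$ embeds in the next term and splits off. This leaves an injective coresolution of $M$. Hence $E^i(M)$ is a summand of $E^i(F)\oplus E^{i+1}(M')$, which has flat dimension at most $s+i$ when $s+i\le n$.

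$(5)_n\Rightarrow(6)_n$. Again we use induction on $s$. For $s\ge1$, take an exact sequence $0\to N\to I\to N'\to0$ with $I$ injective, so that $\operatorname{id}N'\le s-1$. A lift $F_0(I)\to F_0(N')$ and the differential $F_1(N')\to F_0(N')$ give a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&K_1(I)\oplus F_1(N')&\to&F_0(I)\oplus F_1(N')&\to&I&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&K_1(N')&\to&F_0(N')&\to&N'&\to&0.
\end{array}$$
The outer vertical maps are onto, hence so is the middle one. Their kernels form an exact sequence $0\to K\to G\to N\to0$. The module $G$ is flat. If $s\le n$, the middle column and the induction hypothesis give $\operatorname{id}G\le s$.

Projection to $K_1(I)$ gives an exact sequence $0\to K_2(N')\to K\to K_1(I)\to0$, so $K$ is cotorsion. Since $K_2(N')$ is cotorsion, $F_1(I)\to K_1(I)$ lifts to $K$. We obtain a surjection $F_1(I)\oplus F_2(N')\to K$ whose kernel is an extension of $K_2(I)$ by $K_3(N')$.

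Repeating this horseshoe construction gives a special flat resolution of $N$, with $G$ in degree $0$ and $F_i(I)\oplus F_{i+1}(N')$ in degree $i\ge1$. The latter has injective dimension at most $s+i$ when $s+i\le n$. ∎

### 3.2. Exchanging flat for injective dimension

Say that $W$ has *type $(p,q)$* if $W$ is cotorsion, $\operatorname{fd}W\le p$ and $\operatorname{id}W\le q$. Let $\Phi(p,q)$ be the following statement:

> Every map $M\to N$, where $\operatorname{fd}M\le p$ and $N$ is cotorsion with $\operatorname{id}N\le q$, factors through a module of type $(p,q)$.

Thus $(8)_n$ says that $\Phi(p,q)$ holds whenever $p+q\le n$.

**Lemma 3.2.**

*(a) $\Phi(p,0)$ holds if and only if $\operatorname{fd}E^0(M)\le p$ whenever $\operatorname{fd}M\le p$.*

*(b) $\Phi(0,q)$ holds if and only if $\operatorname{id}F_0(N)\le q$ whenever $N$ is cotorsion and $\operatorname{id}N\le q$.*

*Proof.* (a) Every map from $M$ to an injective module factors through $E^0(M)$, which proves "if". Conversely, suppose $M\to E^0(M)$ factors through $W$ of type $(p,0)$. Then $M$ embeds in the injective module $W$, so $E^0(M)$ is a summand of $W$.

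(b) Every map from a flat module to $N$ factors through the cotorsion module $F_0(N)$, which proves "if". Conversely, suppose $F_0(N)\to N$ factors through $W$ of type $(0,q)$. Then $W\to N$ is a flat precover, so $F_0(N)$ is a summand of $W$. ∎

The next lemma is the main step. Its pullbacks and pushouts are of the kind familiar from approximation theory, as in [H1, Theorem 5.1].

**Lemma 3.3.** *Assume $\Phi(p,0)$ and $\Phi(0,q)$. Then $\Phi(p+1,q)$ and $\Phi(p,q+1)$ are equivalent.*

*Proof.* **Assume $\Phi(p+1,q)$.** Let $f\colon M\to N$, where $\operatorname{fd}M\le p$ and $N$ is cotorsion with $\operatorname{id}N\le q+1$. Take injective envelopes
$$0\to M\to E\xrightarrow{\pi}M'\to0,\qquad 0\to N\to J\xrightarrow{\rho}N'\to0.$$
Extend $f$ to $g\colon E\to J$, and define $f'\colon M'\to N'$ by $f'\pi=\rho g$.

By Lemma 3.2(a), $\operatorname{fd}E\le p$, so $\operatorname{fd}M'\le p+1$. Also $N'$ is cotorsion with $\operatorname{id}N'\le q$. Hence $f'$ factors as
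$$M'\xrightarrow{\alpha}W'\xrightarrow{\beta}N'$$
with $W'$ of type $(p+1,q)$.

Let $\varepsilon\colon P\to W'$ be a flat cover. By Lemma 3.2(b), $\operatorname{id}P\le q$, so $\ker\varepsilon$ has type $(p,q+1)$. Put
$$W=\{(e,x)\in E\oplus P:\ \alpha\pi(e)=\varepsilon(x)\}.$$
The exact sequence $0\to\ker\varepsilon\to W\to E\to0$ shows that $W$ has type $(p,q+1)$.

Since $\operatorname{Ext}^1(P,N)=0$, there is $h\colon P\to J$ with $\rho h=\beta\varepsilon$. For $(e,x)\in W$ we have
$$\rho(g(e)-h(x))=\beta\alpha\pi(e)-\beta\varepsilon(x)=0.$$
So $(e,x)\mapsto g(e)-h(x)$ is a map $W\to N$. Its composite with $M\to W$, $m\mapsto(m,0)$, is $f$. This proves $\Phi(p,q+1)$.

**Assume $\Phi(p,q+1)$.** Let $f\colon M\to N$, where $\operatorname{fd}M\le p+1$ and $N$ is cotorsion with $\operatorname{id}N\le q$. Take flat covers
$$0\to M'\to P\xrightarrow{\pi}M\to0,\qquad 0\to N'\to G\xrightarrow{\rho}N\to0.$$
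Choose $g\colon P\to G$ with $\rho g=f\pi$, and let $f'\colon M'\to N'$ be its restriction.

We have $\operatorname{fd}M'\le p$. By Lemma 3.2(b), $G$ has type $(0,q)$, so the cotorsion module $N'$ has $\operatorname{id}N'\le q+1$. Hence $f'$ factors as
$$M'\xrightarrow{\alpha}W'\xrightarrow{\beta}N'\subseteq G$$
with $W'$ of type $(p,q+1)$.

Let $\eta\colon W'\to E$ be an injective envelope. By Lemma 3.2(a), $\operatorname{fd}E\le p$. Define $W$ by the exact sequence
$$0\to W'\xrightarrow{(\beta,\eta)}G\oplus E\to W\to0.$$
The middle term has type $(p,q)$, so $W$ has type $(p+1,q)$.

Extend $\eta\alpha\colon M'\to E$ to $h\colon P\to E$. The map $(g,h)\colon P\to G\oplus E$ restricts to $(\beta,\eta)\alpha$ on $M'$, so it induces $M\to W$. Since $\rho\beta=0$, the map $(\rho,0)\colon G\oplus E\to N$ induces $W\to N$. The composite is $f$, because $\rho g=f\pi$. This proves $\Phi(p+1,q)$. ∎

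*Proof of Theorem A.* By Lemma 3.2, $(4)_n$ says that $\Phi(t,0)$ holds for all integers $0\le t\le n$. Likewise, $(7')_n$ says that $\Phi(0,t)$ holds for all such $t$. So $(8)_n$ implies both.

Conversely, assume $(4)_n$ or $(7')_n$. We prove $\Phi(p,q)$ by induction on $t=p+q\le n$. By the induction hypothesis, $\Phi(j,0)$ and $\Phi(0,j)$ hold for all $j<t$. Lemma 3.3 then shows that
$$\Phi(t,0),\ \Phi(t-1,1),\ \dots,\ \Phi(0,t)$$
are equivalent. The first or the last holds by assumption, so all hold.

Thus $(4)_n\Leftrightarrow(8)_n\Leftrightarrow(7')_n$, and Lemma 3.1 completes the proof. ∎

## 4. Duality and change of sides

Let $R$ be an algebra over a commutative ring $C$, let $U$ be an injective $C$-module, and put $(-)^\vee=\operatorname{Hom}_C(-,U)$. We begin with three standard observations.

First, $M^\vee$ is always cotorsion, because $\operatorname{Ext}^1_{R^{\rm op}}(F,M^\vee)\cong\operatorname{Tor}_1^R(F,M)^\vee$.

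Second, for left modules $E$ and $X$ there is a natural map
$$\theta_X\colon E^\vee\otimes_RX\to\operatorname{Hom}_R(X,E)^\vee,\qquad \theta_X(\lambda\otimes x)(g)=\lambda(g(x)).$$
It is bijective when $X$ is finitely presented, since both sides are right exact in $X$ and agree for $X=R$.

Third, if $R$ is left coherent and $E$ is injective, then $E^\vee$ is flat. Indeed, $\theta$ shows that $E^\vee\otimes_R\mathfrak a\to E^\vee\otimes_RR$ is injective for every finitely generated left ideal $\mathfrak a$.

The next lemma replaces localization. The module $X$ in its proof plays the role of a critical module. This choice was suggested by Kanda's description of Bass numbers through atoms [K].

**Lemma 4.1.** *Let $R$ be left Noetherian and let $M$ be an essential submodule of $E$. If $H$ is a direct summand of the right module $E^\vee$ and every element of $H$ vanishes on $M$, then $H=0$.*

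*Proof.* Suppose $H\ne0$. Choose a left ideal $\mathfrak a$ maximal subject to $H\otimes_RR/\mathfrak a\ne0$, and put $X=R/\mathfrak a$. For every nonzero submodule $Y\subseteq X$ we have $H\otimes_RX/Y=0$. Hence $H\otimes_RY\to H\otimes_RX$ is onto.

Let $\xi\in H\otimes_RX$, which is a direct summand of $E^\vee\otimes_RX$. Let $g\colon X\to E$ be any homomorphism. The submodule $Y=g^{-1}(M)$ is nonzero: this is clear if $g=0$, and follows from essentiality otherwise. We may therefore write $\xi=\sum_j\lambda_j\otimes y_j$ with $\lambda_j\in H$ and $y_j\in Y$. Then
$$\theta_X(\xi)(g)=\sum_j\lambda_j(g(y_j))=0.$$
As $g$ was arbitrary, $\theta_X(\xi)=0$. Since $X$ is finitely presented, $\xi=0$. Thus $H\otimes_RX=0$, a contradiction. ∎

*Proof of Theorem C.* (a) Let $f\colon M\to E$ be an injective envelope. Then $f^\vee$ is a surjection from a flat module with cotorsion kernel $(E/M)^\vee$, so it is a flat precover. By Lemma 4.1, its kernel contains no nonzero summand of $E^\vee$. Hence it is a flat cover.

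Now let $U$ be a cogenerator and let $f\colon M\to E$ be a map such that $f^\vee$ is a flat cover. Since $f^\vee$ is onto, $f$ is injective. Flatness of $E^\vee$ and the isomorphisms $\theta$ show that $\operatorname{Hom}_R(R,E)\to\operatorname{Hom}_R(\mathfrak a,E)$ is onto for every left ideal $\mathfrak a$. So $E$ is injective, and $E=E^0(M)\oplus E'$. The summand $E'^\vee$ lies in the kernel of a cover, so it is zero. Hence $E'=0$.

(b) Apply (a) to each cosyzygy of $M$. For the last assertion take $C=\mathbb Z$ and $U=\mathbb Q/\mathbb Z$.

For the final statement, let $M$ be a direct sum of injective modules, with envelope $f\colon M\to E$. Each finite subsum is a summand of $E$, so $f$ is pure, and $f^+$ is a split epimorphism. A split epimorphism that is a cover is an isomorphism. Hence $f$ is an isomorphism and $M$ is injective. By the Bass–Papp theorem, the ring is left Noetherian. ∎

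**Corollary 4.2.** *Fix $i$. Let $F$ range over the flat left modules and $I$ over the injective right modules. If $R$ is left coherent, then*
$$\sup_I\operatorname{id}F_i(I)\ \le\ \operatorname{fd}E^i({}_RR)\ \le\ \sup_F\operatorname{fd}E^i(F).$$
*If $R$ is left Noetherian, the three quantities are equal.*

*Proof.* The second inequality is trivial. For the first we follow [H1, Lemma 4.4]. An injective right module $I$ is a summand of some power $(({}_RR)^+)^J$. By left coherence, $(E^\bullet({}_RR)^+)^J$ is a special flat resolution of this power. So $F_i(I)$ is a summand of $(E^i({}_RR)^+)^J$, whose injective dimension is at most $\operatorname{fd}E^i({}_RR)$.

If $R$ is left Noetherian and $F$ is flat, then $F^+$ is injective. Theorem C gives $\operatorname{fd}E^i(F)=\operatorname{id}F_i(F^+)$. Hence the third quantity is at most the first. ∎

*Proof of Theorem B(a)–(c).* The first and third implications in (a) are trivial. Corollary 4.2 gives $(1)_n\Rightarrow(5)_n^{\rm op}$, and Theorem A for $R^{\rm op}$ gives $(5)_n^{\rm op}\Rightarrow(2)_n^{\rm op}$. This proves (a).

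For (b), apply (a) to both $R$ and $R^{\rm op}$, and use Theorem A.

For (c), Corollary 4.2 gives $(1)_n\Leftrightarrow(2)_n\Leftrightarrow(5)_n^{\rm op}$. Now apply Theorem A on both sides. ∎

## 5. Sharpness: proof of Theorem B(d)

We give three rings. In each, the weaker condition holds for $n=\infty$ and the stronger one fails for $n=0$. So each example works for every $n$.

We first recall the description of modules over a triangular ring
$$R=\begin{pmatrix}A&V\\0&\Gamma\end{pmatrix},$$
where $V$ is an $(A,\Gamma)$-bimodule. Let $e_1,e_2$ be the diagonal idempotents. Right modules are pairs $(X,Y)$ with a structure map $X\otimes_AV\to Y$. Left modules are pairs $[X,Y]$ with a structure map $V\otimes_\Gamma Y\to X$.

- The right modules $(X,X\otimes_AV)$ and $(0,Y)$ are flat when $X_A$ and $Y_\Gamma$ are flat.
- The right modules $(J,0)$ and $(\operatorname{Hom}_\Gamma(V,J'),J')$ are injective when $J_A$ and $J'_\Gamma$ are injective.
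- The left modules $[J,\operatorname{Hom}_A(V,J)]$ and $[0,J']$ are injective when ${}_AJ$ and ${}_\Gamma J'$ are injective.

The first statement follows from Lazard's theorem. The constructions in the other two are right adjoint to the exact functors taking a pair to one of its components.

### 5.1. A left coherent ring with (1) but not $(2)_0$

Let $\Delta$ be the opposite of the endomorphism ring of an infinite-dimensional vector space over a field $k$. It is von Neumann regular and left self-injective.

Let $e$ be an idempotent of rank one and put $V=\Delta e$. This is a simple, projective and injective module with endomorphism ring $k$. The sum $\Sigma$ of all copies of $V$ in $\Delta$ is the ideal of maps of finite rank. It is a proper essential left ideal. Put
$$R=\begin{pmatrix}k&0&0\\V&\Delta&0\\0&\Delta&\Delta\end{pmatrix},$$
where the product of a $(3,2)$-entry with a $(2,1)$-entry is zero.

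Left $R$-modules can be identified with complexes $(X_1\to X_2\to X_3)$ of left $\Delta$-modules in which $X_1$ is a direct sum of copies of $V$. The regular module is the direct sum of
$$P_1=(V\xrightarrow{1}V\to0),\qquad P_2=(0\to\Delta\xrightarrow{1}\Delta),\qquad P_3=(0\to0\to\Delta).$$
Since $\Delta$ is regular, the kernel of a map between finitely generated free $R$-modules has finitely generated terms. So it is finitely generated, and $R$ is left coherent.

The modules
$$P_1,\qquad P_2,\qquad I=(\Sigma\hookrightarrow\Delta\to0),\qquad I'=(\Sigma\to0\to0)$$
are injective. Indeed, they represent the exact functors $\operatorname{Hom}_\Delta(X_2,V)$, $\operatorname{Hom}_\Delta(X_3,\Delta)$, $\operatorname{Hom}_\Delta(X_2,\Delta)$ and $\operatorname{Hom}_\Delta(X_1,\Sigma)$, respectively. The last is exact because $X_1$ is always semisimple. We have an injective coresolution
$$0\to P_3\to P_2\to I\to I'\to0.$$

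Every $\Delta$-module $Y$ is flat. So $(0\to0\to Y)$ and $(0\to Y\xrightarrow{1}Y)$ are flat over $R$, and $\operatorname{fd}(0\to Y\to0)\le1$. The module $F=(\Sigma\xrightarrow{1}\Sigma\to0)$ is a direct sum of copies of $P_1$, hence projective. The exact sequences
$$0\to F\to I\to(0\to\Delta/\Sigma\to0)\to0,\qquad 0\to(0\to\Sigma\to0)\to F\to I'\to0$$
give $\operatorname{fd}I\le1$ and $\operatorname{fd}I'\le2$. Thus (1) holds.

On the other hand, $F$ is essential in $I$, so $E^0(F)=I$. Each $P_j$ is exact at its middle term, hence so is every flat $R$-module. Since $\Sigma\ne\Delta$, the module $I$ is not flat. Thus $(2)_0$ fails.

### 5.2. A left coherent ring with $(2)^{\rm op}$ but not $(1)_0$

We use a ring of the type introduced by Chase [C2]. Let $\Gamma=\prod_{\mathbb N}\mathbb F_2$, which is regular and self-injective. Let $\mathfrak m$ be a maximal ideal containing $\bigoplus_{\mathbb N}\mathbb F_2$; it is essential in $\Gamma$. Put
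$$k=\Gamma/\mathfrak m,\qquad R=\begin{pmatrix}k&k\\0&\Gamma\end{pmatrix}.$$

A right module $(X,Y)$ is flat if and only if its structure map $X\to Y$ is injective. Necessity follows from Lazard's theorem. For sufficiency, such a module is an extension of the flat module $(0,Y/X)$ by the flat module $(X,X)$.

Hence products and submodules of flat right modules are flat. So $R$ is left coherent, and every right module has flat dimension at most $1$. Let $(X,Y)$ be flat, and let $J$ be the injective envelope of $Y_\Gamma$. Then $(X,Y)$ embeds in $(\operatorname{Hom}_\Gamma(k,J),J)$, which is both injective and flat. Thus $(2)^{\rm op}$ holds.

The left ideal $[0,\mathfrak m]\subseteq Re_2=[k,\Gamma]$ has injective envelope $[0,\Gamma]$. So $[0,\Gamma]$ is a summand of $E^0({}_RR)$. The structure map $k\otimes_\Gamma Y\to X$ is injective for ${}_RR$, hence for every flat left module $[X,Y]$. For $[0,\Gamma]$ it is $k\to0$. Thus $[0,\Gamma]$ is not flat, and $(1)_0$ fails.

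### 5.3. A left Noetherian ring with $(1)^{\rm op}$ but neither $(2)_0^{\rm op}$ nor $(1)_0$

Let $k=\mathbb F_2$, with algebraic closure $\bar k$. Unadorned tensor products are over $k$, and $D=\operatorname{Hom}_k(-,k)$.

**A domain with a simple injective module.** Following Cozzens [Co] and Osofsky [O], let $B=\bar k[x,x^{-1};\sigma]$ be the skew Laurent ring with $xa=a^2x$. It is a left and right principal ideal domain, so divisible $B$-modules are injective. Let $Q$ be its division ring of fractions. Let $S=\bar k\cong B/B(x-1)$ be the simple left module on which $x$ acts by squaring. Then
$$\operatorname{End}_B(S)=k,\qquad Q\otimes_BS=0.$$

Up to a unit, every nonzero element of $B$ has the form $b=\sum_{j=0}^da_jx^j$ with $a_0a_d\ne0$. It acts on $S$ as the separable polynomial $\sum_j a_jt^{2^j}$. This action is surjective, with kernel of $k$-dimension $d$. Hence $S$ is injective and faithful, and the right $B$-module $DS$ is torsion-free. Regard $B$ as a subring of $T=\operatorname{End}_k(S)$.

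We claim that
$$\text{the right }B\text{-module }T/B\text{ is a }Q\text{-vector space.}\tag{5.1}$$
Right multiplication by $b$ is injective on both $B$ and $T$. The induced map between its cokernels is the restriction map
$$B/Bb\to\operatorname{Hom}_k(\ker b,S).$$
This map is left $\bar k$-linear. Both sides have dimension $d$, and $1,x,\dots,x^{d-1}$ is a basis of the left side. The map is injective, because a nonzero polynomial of degree less than $2^d$ cannot have $2^d$ roots. So it is bijective. By the snake lemma, $b$ acts bijectively on $T/B$. This proves (5.1).

**A hereditary algebra.** Let $\Lambda$ be the path algebra over $k$ whose right modules are the representations of $1\to2\leftarrow3$. Its indecomposable projective and injective right modules have dimension vectors
$$P_1=110,\quad P_2=010,\quad P_3=011,\qquad I_1=100,\quad I_2=111,\quad I_3=001.$$
The minimal injective coresolutions of $P_1,P_2,P_3$ are, respectively,
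$$I_2\to I_3,\qquad I_2\to I_1\oplus I_3,\qquad I_2\to I_1.$$

The functor $\nu^-=\operatorname{Hom}_\Lambda(D\Lambda,-)$ is an equivalence from finitely generated injectives to finitely generated projectives, with $\nu^-I_j=P_j$. It turns these three maps into
$$P_2\to P_3,\qquad P_2\to P_1\oplus P_3,\qquad P_2\to P_1,$$
with all components nonzero. These maps are injective, with cokernels $I_3$, $I_2$ and $I_1$. So if $0\to\Lambda\to J^0\to J^1\to0$ is the minimal injective coresolution of $\Lambda_\Lambda$, there is an exact sequence of right modules
$$0\to\nu^-J^0\to\nu^-J^1\to D\Lambda\to0.\tag{5.2}$$

**The ring.** Put
$$A=B\otimes\Lambda,\qquad V=S\otimes D\Lambda,\qquad R=\begin{pmatrix}A&V\\0&\Lambda\end{pmatrix}.$$
The rings $A$ and $\Lambda$ are left Noetherian and ${}_AV$ is finitely generated. So $R$ is left Noetherian.

If $Y$ is an injective left or right $B$-module, then $Y\otimes D\Lambda\cong\operatorname{Hom}_B(A,Y)$ is an injective $A$-module on the same side. For an injective right $\Lambda$-module $J$, let
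$$H(J)=(\operatorname{Hom}_\Lambda(V,J),J),$$
an injective right $R$-module.

*Step 1: every $H(J)$ is flat.* The module ${}_AV$ is injective. Since $\operatorname{End}_B(S)=k$, right multiplication identifies $\Lambda$ with $\operatorname{Hom}_A(V,V)$. Hence the left module
$$Re_2=[V,\Lambda]=[V,\operatorname{Hom}_A(V,V)]$$
is injective. By the third observation in §4, its dual $D(Re_2)\cong H(D\Lambda)$ is flat.

Every injective $J$ is a summand of a product of copies of $D\Lambda$, and $H$ preserves products. Since $R$ is left coherent, $H(J)$ is flat.

*Step 2: generic modules.* The ring $A_Q=Q\otimes\Lambda$ is a path algebra over a division ring, so it is hereditary. It is flat over $A$ on both sides, and $A_Q\otimes_AV=0$. Call a right $R$-module *generic* if it has the form $(X,0)$ with $X$ a right $A_Q$-module.

If $X$ is projective over $A_Q$, then $(X,0)=(X,X\otimes_AV)$ is flat. If $X$ is injective over $A_Q$, then it is injective over $A$, so $(X,0)$ is injective. Therefore every generic module has flat dimension at most $1$. It also has an injective coresolution of length at most $1$ by generic modules.

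*Step 3: the summand $e_1R=(A,V)$.* The module $V_\Lambda$ is injective, and $\operatorname{Hom}_\Lambda(V,V)=T\otimes\Lambda$. The inclusion $A\subseteq T\otimes\Lambda$ gives an exact sequence
$$0\to e_1R\to H(V)\to((T/B)\otimes\Lambda,\,0)\to0.$$
The last module is generic by (5.1). By Steps 1 and 2, $e_1R$ has an injective coresolution in degrees $0,1,2$ whose terms have flat dimensions at most $0,1,1$.

*Step 4: the summand $e_2R=(0,\Lambda)$.* For finitely generated $J$ we have $\operatorname{Hom}_\Lambda(V,J)\cong DS\otimes\nu^-J$, naturally in $J$. So (5.2) gives an exact sequence
$$0\to e_2R\to H(J^0)\to H(J^1)\to L\to0,\qquad L=(DS\otimes D\Lambda,\,0).$$
By Step 1, $\operatorname{fd}L\le2$.

The torsion-free module $DS$ embeds in $Y^0=DS\otimes_BQ$. Both $Y^0$ and $Y^1=Y^0/DS$ are divisible, hence injective over $B$. Thus
$$0\to L\to(Y^0\otimes D\Lambda,\,0)\to(Y^1\otimes D\Lambda,\,0)\to0$$
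is an injective coresolution. Its first injective term is generic, so has flat dimension at most $1$. The second then has flat dimension at most $3$. Hence $e_2R$ has an injective coresolution in degrees $0,1,2,3$ whose terms have flat dimensions at most $0,0,1,3$.

Steps 3 and 4 show that $(1)^{\rm op}$ holds. They also give $\operatorname{id}R_R\le3$.

*Step 5: failure of $(2)_0^{\rm op}$.* The module $(Q\otimes P_2,0)$ is flat by Step 2. Since $P_2$ is the socle of $I_2$, its injective envelope is $(Q\otimes I_2,0)$.

Suppose this envelope were flat. Tensoring with the quotient ring $R/Re_2=A$ would show that $Q\otimes I_2$ is flat over $A$. Since $A$ is free over $\Lambda$, it would be flat over $\Lambda$. This is false, because its summand $I_2$ is not projective.

So $(2)_0^{\rm op}$ fails, and by Theorem B(a), $(1)_0$ fails too. This completes the proof of Theorem B. ∎

The last example shows that Auslander's symmetry theorem holds in exactly one direction over left Noetherian rings. Its opposite ring shows that $(1)\Rightarrow(2)$ fails over right Noetherian rings.
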